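# Quillen's F-isomorphism theorem and the realization problem for finite monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to F-isomorphism, the mod $p$ cohomology ring of every finite monoid and every finite category, and we determine which rings occur for finite monoids. This extends Quillen's theorem on finite groups. We deduce that the classifying space of a finite monoid is either aspherical or has infinitely many non-zero homotopy groups.

We also prove two realization theorems. Every simply connected classifying space of a finite category is the classifying space of a finite monoid. Every finite simply connected complex is the classifying space of a finite monoid consisting of idempotents. Each strengthens Ben-Bassat's recent solution of Fiedorowicz's conjecture.

## 1. Introduction

### The problem and earlier work

Every connected CW complex is homotopy equivalent to the classifying space $BM$ of a monoid [McD]. Which spaces, and which cohomology rings, arise when $M$ is finite?

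Fiedorowicz [F, p. 323] conjectured that every finite simply connected complex arises. Sweeney [Sw] showed that the class of such classifying spaces is closed under suspension. Martinian and Steinberg [MS] realized finite wedges of simply connected Moore spaces. Ben-Bassat [BB] then proved the conjecture, by showing that the class is closed under mapping cones of maps from finite connected complexes.

This leaves the infinite complexes. For finite groups, Quillen [Q1] determined the mod $p$ cohomology ring up to F-isomorphism. Analogues are known for categories built from groups, such as linking systems [BLO]. For monoids there are results on special classes, such as regular monoids [N] and completely simple semigroups [St]. The cohomology ring of a finite category need not be finitely generated, even modulo nilpotents [X].

To our knowledge, no analogue of Quillen's theorem was known for arbitrary finite monoids. Nor was it known whether $\mathbb{CP}^\infty$ or $K(\mathbb Z/2,2)$ is the classifying space of one.

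### Results

A category is *finite* if it has finitely many arrows. A monoid is a category with one object. The idempotent completion $\bar C$ of a finite category $C$ is finite, and $BC\simeq B\bar C$. We call the groups $\operatorname{Aut}(x)$, for $x\in\bar C$, the *maximal subgroups* of $C$.

Fix a prime $p$ and write $H^*=H^*(-;\mathbb F_p)$. Let $\mathcal V$ be the category of finite elementary abelian $p$-groups. For a functor $S$ from $\mathcal V^{op}$ to finite sets, define a graded ring $L(S)$ by
$$L^n(S)=\{\text{natural transformations } S(V)\to H^n(BV)\}.$$
An element $s\in S(V)$ has *rank* $\dim V$. It is *essential* if it is not of the form $\varphi^*t$ with $\varphi$ non-injective. Every element is the pullback of an essential element along a surjection. Call $S$ *admissible* if $S(0)$ is a point and the ranks of its essential elements are bounded.

For a finite category $C$, put
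$$S_C(V)=\pi_0\operatorname{Fun}(V,\bar C).$$
This is the set of homomorphisms from $V$ to maximal subgroups, modulo zigzags of intertwining arrows. Restriction gives a ring map
$$q_C:H^*(BC)\to L(S_C).$$
An *F-isomorphism* is a map of graded $\mathbb F_p$-algebras with nilpotent kernel, such that each homogeneous element of the target has some $p^a$-th power in the image.

**Theorem 1.**

(a) For every finite category $C$, the map $q_C$ is an F-isomorphism.

(b) For non-empty $C$, the transcendence degree of $H^*(BC)$ is the largest rank of an essential element of $S_C$.

(c) The functor $S_M$ is admissible for every finite monoid $M$. Conversely, for every admissible $S$ there are a finite monoid $M$ and an F-isomorphism $H^*(BM)\to L(S)$.

Here the transcendence degree is the largest number of algebraically independent homogeneous elements, taken in even degrees if $p$ is odd. For a group, (a) and (b) are Quillen's theorems.

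Part (a) rests on a geometric statement. For arrows $f,g$, write $f\le g$ if $f=ugv$ for some $u,v$. The equivalence classes of this preorder are Green's *$\mathcal J$-classes*.

**Theorem 2.** Let $C$ be a non-empty finite category, and let $h$ be the largest number of terms in a chain of $\mathcal J$-classes of $\bar C$. Then $B\bar C$ is covered by $2^{h-1}$ open sets whose inclusions each factor, up to homotopy, through the map $\coprod_x B\operatorname{Aut}(x)\to B\bar C$.

In particular, every product of $2^{h-1}$ rational cohomology classes of positive degree vanishes. If $C$ is connected and its maximal subgroups are trivial, then $BC$ has finite Lusternik–Schnirelmann category.

**Corollary 3.** Let $C$ be a finite connected category with finite fundamental group, for example a finite monoid. Then either $BC$ is aspherical, or $\pi_n(BC)\ne0$ for infinitely many $n$.

Thus the only spaces with finitely many non-zero homotopy groups that finite monoids realize are the $K(G,1)$ with $G$ finite. No $K(A,n)$ with $n\ge2$ and $A\neq0$ is realized by a finite category. By contrast, for finite $A$ the space $K(A,3)$ is the classifying space of a finite braided monoidal category [CCG].

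**Theorem 4.** A simply connected space has the homotopy type of the classifying space of a finite monoid if and only if it has the homotopy type of the classifying space of a finite category.

By a *band* we mean a monoid in which every element is idempotent.

**Theorem 5.** The homotopy types of classifying spaces of finite bands are exactly those of the finite simply connected CW complexes.

Fiedorowicz's conjecture is the case of Theorem 4 in which the category is a poset. The conjecture itself is Ben-Bassat's theorem. What is new in Theorems 4 and 5 is the extension to all finite categories and the restriction to bands. We do not claim an intrinsic description of every homotopy type $BM$, since Theorem 1 does not see nilpotent classes.

### Method

We use the central idea of Carrasco, Cegarra and Garzón [CCG]: present a classifying space by a Grothendieck construction, read that construction as a homotopy colimit, and argue one piece at a time. We need only its 1-categorical form, due to Thomason [T]. In §§3–4 it cuts a finite category into pieces governed by groups. In §§5–7 it computes the homotopy types of one-object models.

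The functors $S$ and rings $L(S)$ come from Henn–Lannes–Schwartz [HLS]. Gluing classes after taking $p$-th powers is Quillen's device. The link between twisted arrows and Green's relations goes back to Leech [L]. The construction in §5 is of the kind that underlies Reedy categories [Sh]. As in [BB], Theorem 5 is proved by realizing mapping cones.

## 2. Homotopy colimits

A functor is a *weak equivalence* if it induces a homotopy equivalence of classifying spaces. Natural transformations induce homotopies. By Quillen's Theorem A [Q2], a functor $q$ is a weak equivalence if all the categories $k\downarrow q$, or all the categories $q\downarrow k$, are contractible.

Thomason's theorem [T] says that the Grothendieck construction of $G:I\to\mathbf{Cat}$ satisfies $B\int G\simeq\operatorname{hocolim}_I BG$, naturally in $G$. We record four standard consequences of these two theorems.

**(2.1) Recognition.** Let $q:\int G\to K$ have restrictions $q_i:G(i)\to K$. Then $k\downarrow q$ is the Grothendieck construction of $i\mapsto k\downarrow q_i$. Hence $q$ is a weak equivalence if $\operatorname{hocolim}_i B(k\downarrow q_i)$ is contractible for every $k$.

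**(2.2) Two pieces.** Let $X\to\{0<1\}$ be a functor with fibres $X_0,X_1$, and put $X_{01}=X_0\downarrow X_1$. Then $BX$ is the homotopy pushout of
$$BX_0\leftarrow BX_{01}\to BX_1.$$

To see this, map the Grothendieck construction of the span to $X$, sending $x_0\to x_1$ to $x_0$, and apply (2.1). For $k\in X_1$, only $k\downarrow X_1$ is non-empty, and it is contractible. For $k\in X_0$, the category $k\downarrow X_0$ is contractible, and the composition functor $\{k\to x_0\to x_1\}\to k\downarrow X_1$ has a left adjoint.

**(2.3) Retracts.** A full inclusion $C\subset D$ is a weak equivalence if every object of $D$ is a retract of an object of $C$. Indeed, each $C\downarrow d$ is a retract of some $C\downarrow c$.

**(2.4) Presheaves.** Let $\Phi:P\to D$ be a functor such that all components of all $d\downarrow\Phi$ are contractible. Put $A=\operatorname{colim}_{z\in P}D(-,\Phi z)$, and let $\operatorname{el}A$ be its category of elements. Then the canonical functor $P\to\operatorname{el}A$ over $D$ is a weak equivalence. Indeed, $A(d)=\pi_0(d\downarrow\Phi)$, and the relevant comma categories are these components.

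## 3. Cutting along $\mathcal J$-classes

In this section and the next, we replace $C$ by $\bar C$, so that idempotents split.

The *level* of an arrow $f$, or of its class, is the largest number of terms in a chain of classes $J_1<\dots<J_l$ with $f\in J_1$. A class is *regular* if it contains an idempotent. Since idempotents split, it then contains an identity arrow. Classes of level 1 are regular, because every arrow lies below an identity.

**Lemma 3.1.** Suppose $f$ and $ufv$ lie in the same class. Then there are arrows $w,z$ with $wuf=f=fvz$ and with $wu$ idempotent.

*Proof.* Write $f=a(ufv)b$. Then $f=(au)^nf(vb)^n$ for all $n\ge1$. Choose $n$ so that both powers are idempotent. Then $(au)^nf=f=f(vb)^n$. Take $w=(au)^{n-1}a$ and $z=b(vb)^{n-1}$. ∎

The *twisted arrow category* $\operatorname{Tw}X$ has the arrows of $X$ as objects, and has morphisms $(u,v):f\to ufv$. It is the Grothendieck construction of $x\mapsto(X\downarrow x)^{op}$. These categories are contractible, so the target functor $t:\operatorname{Tw}X\to X$ is a weak equivalence.

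Let $F:X\to C$ be a functor. For a class $J$, let $X_J\subset\operatorname{Tw}X$ be the full subcategory on those $f$ with $Ff\in J$. Let $F_J:X_J\to C$ be the restriction of $Ft$.

Suppose that all arrows in the image of $F$ have level at most $l$. Then $f\mapsto\operatorname{level}(Ff)$ defines a functor
$$\operatorname{Tw}X\longrightarrow\{1<\dots<l\}.\tag{$*$}$$
Its fibre over $m$ is the disjoint union of the $X_J$ with $J$ of level $m$.

**Lemma 3.2.**

(a) If $1_x\in J$, then there are a functor $\varphi:X_J\to\operatorname{Aut}(x)\subset C$ and a natural transformation $\varphi\Rightarrow F_J$.

(b) If $J$ is not regular, then every arrow in the image of $F_J$ has smaller level than $J$.

*Proof.* (a) For each $f\in X_J$, choose a factorization $Ff=i_fr_f$ through $x$. Apply Lemma 3.1 to $1_x$ and $i_f1_xr_f$. It shows that $i_f$ is a split monomorphism and $r_f$ is a split epimorphism.

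Let $(u,v):f\to f'$ be a morphism of $X_J$. Then
$$i_{f'}r_{f'}=F(u)\,i_f\,r_f\,F(v).$$
Lemma 3.1 gives $z$ with $F(f)F(v)z=F(f)$, and so $r_fF(v)z=r_f$. Hence $r_fF(v)$ has a section $s$. The endomorphism $g=r_{f'}s$ of $x$ satisfies
$$i_{f'}\,g=F(u)\,i_f.$$
This equation determines $g$, since $i_{f'}$ is a monomorphism.

The two displayed equations give $g\,r_fF(v)=r_{f'}$. So $g$ has a right inverse in the finite monoid $\operatorname{End}(x)$, and is therefore invertible. Put $\varphi(u,v)=g$. Uniqueness makes $\varphi$ a functor, and the arrows $i_f$ form the natural transformation.

(b) Let $(u,v):f\to f'$ be a morphism of $X_J$. Lemma 3.1 gives an idempotent $\varepsilon=wF(u)$ with $Ff\le\varepsilon\le F(u)$. Since $\varepsilon\notin J$, the arrow $F(u)$ lies strictly above $J$. ∎

**Proof of Theorem 2.** Let $n(F)$ be the least number of open sets covering $BX$ on each of which $BF$ lifts, up to homotopy, to $\coprod_xB\operatorname{Aut}(x)$. We show by induction on $l$ that $n(F)\le2^{l-1}$ whenever all arrows in the image of $F$ have level at most $l$.

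Since $Bt$ is a homotopy equivalence, $n(F)=n(Ft)$. The functor $(*)$ gives a map $B\operatorname{Tw}X\to\Delta^{l-1}$. The open set where the $m$-th barycentric coordinate is positive deformation retracts onto the classifying space of the $m$-th fibre, by shrinking the other coordinates in each simplex. These $l$ open sets cover $B\operatorname{Tw}X$. Therefore
$$n(F)\le\sum_{m=1}^l\ \max_{\operatorname{level}(J)=m}n(F_J).$$

If $J$ is regular, then $n(F_J)\le1$ by Lemma 3.2(a). Otherwise its level $m$ is at least 2, and $n(F_J)\le2^{m-2}$ by Lemma 3.2(b) and induction. Hence
$$n(F)\le1+\sum_{m=2}^l2^{m-2}=2^{l-1}.$$
Taking $F=\mathrm{id}_C$ gives the cover.

Relative cup products now give the following, with coefficients in any commutative ring.

**(3.3)** *A product of $2^{h-1}$ classes vanishes if each factor restricts to zero on every maximal subgroup.*

Finite groups have no rational cohomology in positive degrees, which gives the rational statement. If $C$ is connected with trivial maximal subgroups, then the inclusions of the open sets are null-homotopic. ∎

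## 4. The F-isomorphism

We use Quillen's theorem [Q1, Theorem 7.1]: for a finite group $G$, the map $q_G$ is an F-isomorphism. Here $S_G(V)=\operatorname{Hom}(V,G)/\text{conjugacy}$, so $L(S_G)$ is Quillen's limit over the elementary abelian subgroups.

### Proof of Theorem 1(a)

**The kernel.** Choose $m$ with $(\ker q_G)^m=0$ for every maximal subgroup $G$. A product of $m$ elements of $\ker q_C$ restricts to zero on each such $G$. By (3.3),
$$(\ker q_C)^{m2^{h-1}}=0.$$
We may now use nilpotence of the kernel for every finite category.

**The image.** Fix $u\in L^n(S_C)$. If $p$ and $n$ are both odd, then $u^p=0$. So assume that $pn$ is even. The classes below then commute, and taking $p$-th powers is additive on them.

Let $F:X\to C$ be a functor with $X$ finite and idempotent complete. A *lift* for $F$ is a class $v\in H^{np^a}(BX)$, for some $a$, such that
$$\rho^*v=u(F\rho)^{p^a}\quad\text{for every } V\in\mathcal V\text{ and every functor }\rho:V\to X.$$
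If $v$ is a lift, so is $v^p$. We must find a lift for $\mathrm{id}_C$.

All the categories used below are finite and idempotent complete. For twisted arrow categories and comma categories, split an idempotent at its two ends. The preimage of a subset under a functor to a poset is closed under retracts.

*Step 1: gluing.* Suppose $X\to\{0<1\}$ is a functor, and the restrictions of $F$ to its fibres have lifts $v_0,v_1$. We claim that $F$ has a lift.

We may assume that $v_0$ and $v_1$ have the same exponent $a$. Put
$$\delta=\mathrm{pr}_0^*v_0-\mathrm{pr}_1^*v_1\in H^*(BX_{01}).$$
For every $\rho:V\to X_{01}$ there is a natural transformation $F\,\mathrm{pr}_0\,\rho\Rightarrow F\,\mathrm{pr}_1\,\rho$. These two functors define the same element of $S_C(V)$, so $\rho^*\delta=0$. Thus $\delta\in\ker q_{X_{01}}$, and $\delta^{p^b}=0$ for some $b$.

By (2.2) and Mayer–Vietoris, some $v\in H^*(BX)$ restricts to $v_0^{p^b}$ and $v_1^{p^b}$. Every functor $V\to X$ lands in one fibre, so $v$ is a lift.

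*Step 2: twisted arrows.* If $Ft$ has a lift, then so does $F$. Indeed, the lift has the form $t^*v$, because $t$ is a weak equivalence. Every $\rho:V\to\operatorname{Aut}(x)\subset X$ factors through $t$, by sending $g$ to $(\rho(g),\rho(g)^{-1}):1_x\to1_x$. So $v$ is a lift for $F$.

*Step 3: induction.* We show that every $F$ has a lift, by induction on the largest level in its image. Consider the non-empty pieces $X_J$.

If $J$ is not regular, then $F_J$ has a lift by Lemma 3.2(b) and induction. If $1_x\in J$, then Quillen's theorem gives a lift $w$ for the inclusion $\operatorname{Aut}(x)\subset C$. By Lemma 3.2(a), $\varphi^*w$ is a lift for $F_J$.

Repeated use of Step 1 gives lifts on the fibres of $(*)$, and then a lift for $Ft$. Step 2 gives a lift for $F$. ∎

### Proof of Theorem 1(b)

F-isomorphisms preserve transcendence degree, so we compute that of $L(S)$ for $S=S_C$. An essential element is represented by an embedding of $V$ in a maximal subgroup. So there are finitely many essential elements up to isomorphism. Let $d$ be their largest rank.

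Evaluation at these elements embeds $L(S)$ in a finite product of rings $H^*(BV)$ with $\dim V\le d$. Hence the transcendence degree is at most $d$.

For the reverse inequality, assume $d>0$ and fix an essential $s\in S(W)$ with $\dim W=d$. Say that $y\in S(V)$ has *type $s$* if $y=\varphi^*s$ for a surjection $\varphi:V\to W$. We need two observations.

First, such a $\varphi$ is unique up to $GL(W)$. Suppose that $\varphi^*s=\psi^*s$ with both maps onto. For any section $\sigma$ of $\varphi$ we have $s=(\psi\sigma)^*s$, so $\psi\sigma$ is injective. Every vector outside $\ker\varphi$ lies in the image of some section. Hence $\ker\psi\subset\ker\varphi$, and the kernels are equal.

Second, if $\theta^*y$ has type $s$, then $y=\varphi^*s$ with $\varphi\theta$ onto. To see this, write $s=(\theta\sigma)^*y$ for a suitable $\sigma$. Write also $y=\chi^*s'$ with $s'$ essential. Then $\eta=\chi\theta\sigma$ is injective because $s$ is essential, and bijective because $d$ is maximal. Take $\varphi=\eta^{-1}\chi$.

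Now let $w\in H^*(BW)$ be homogeneous, $GL(W)$-invariant, and zero on every proper subgroup. Define $u_w(y)=\varphi^*w$ if $y=\varphi^*s$ with $\varphi$ onto, and $u_w(y)=0$ otherwise. The two observations show that $u_w$ is well defined and natural. Moreover $u_w(s)=w$.

There are $d$ algebraically independent choices of $w$. Multiply each of the $d$ Dickson invariants by the top one, which vanishes on proper subgroups. The corresponding $u_w$ are algebraically independent. ∎

### Proof of Corollary 3

The fundamental group of a finite monoid is finite. It is generated by the image of the monoid, and a finite submonoid of a group is a subgroup.

Suppose that $BC$ has only finitely many non-zero homotopy groups. Its universal cover $Y$ is the classifying space of a finite covering category. So $Y$ has finite type, and $H^*(Y;\mathbb F_p)$ has finite transcendence degree by Theorem 1(b).

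We use the simply connected case of a theorem of Grodal [G]:

> If a simply connected space of finite type has finitely many non-zero homotopy groups, and its mod $p$ cohomology has finite transcendence degree, then it has the mod $p$ cohomology ring of $(\mathbb{CP}^\infty)^r$ for some $r\ge0$.

In particular $H^*(Y;\mathbb F_p)$ is concentrated in even degrees. Hence $H^*(Y;\mathbb Z_{(p)})$ is torsion-free and surjects onto it. If $r>0$, a preimage of a polynomial generator gives a non-nilpotent rational class of degree 2. This contradicts Theorem 2.

So $r=0$ for every $p$. Thus $Y$ is acyclic and simply connected, hence contractible. ∎

## 5. Adjoining arrows

Let $K_0$ be a category whose objects are partitioned into two full subcategories $D$ and $E$, with no arrows from $E$ to $D$. For each $j$ in a finite set, choose objects $x_j\in E$ and $d_j\in D$, and a map of presheaves on $D$,
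$$\beta_j:K_0(-,x_j)\to D(-,d_j).$$

Form $K$ by adjoining arrows $c_j:x_j\to d_j$, subject to $c_ja=\beta_j(a)$ for every $a:d\to x_j$ with $d\in D$. Explicitly,
$$K(k,l)=K_0(k,l)\ \sqcup\ \coprod_j\{g\,c_j\,f:\ g\in K_0(d_j,l),\ f\in E(k,x_j)\},$$
where $E(k,x_j)=\varnothing$ if $k\in D$. Words are composed using composition in $K_0$ and the stated rule. For example,
$$(gc_jf)(g'c_if')=\big(g\,\beta_j(fg')\big)c_if'.$$
Naturality of the $\beta_j$ gives associativity. The subcategory $D$ remains full, and $K$ is finite if $K_0$ is.

Put $R_j=D\downarrow x_j$. The projection $R_j\to K_0$ has natural transformations to the constant functors at $x_j$ and at $d_j$, with components $a$ and $\beta_j(a)$. They define a map
$$\sigma_j:\Sigma BR_j\to BK_0.$$
Here $\Sigma$ is unreduced suspension, with $\Sigma\varnothing=S^0$.

**Lemma 5.1.** Up to homotopy equivalence under $BK_0$, the space $BK$ is obtained from $BK_0$ by attaching a cone along each $\sigma_j$.

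*Proof.* Form $R_j'$ from $R_j$ by adding two objects $0$ and $1$, each receiving a unique arrow from every object of $R_j$. Form $R_j''$ by adding also an arrow $0\to1$. Then $BR_j'=\Sigma BR_j$, and $R_j''$ has a terminal object.

The map $\sigma_j$ comes from a functor $R'_j\to K_0$. It extends to $R''_j\to K$ by sending $0\to1$ to $c_j$. We apply (2.1) to the span
$$\coprod_jR_j''\longleftarrow\coprod_jR_j'\longrightarrow K_0$$
over $K$. Fix $k\in K$. All comma categories below use arrows of $K$.

- The functor $K(k,-)$ on $K_0$ is a coproduct of corepresentables, generated by $1_k$ and by the $c_jf$ with $f\in E(k,x_j)$. So $k\downarrow K_0$ has one contractible component for each generator.
- The functor $K(k,-)$ on $D$ is also a coproduct of corepresentables. A summand $D(d,-)$ contributes to $k\downarrow R_j$ one component, with an initial object, for each element of $K_0(d,x_j)$. Hence composition is a weak equivalence from $k\downarrow R_j$ to the discrete set $K(k,x_j)\smallsetminus E(k,x_j)$.
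- The category $k\downarrow R'_j$ is the Grothendieck construction of $K(k,x_j)\leftarrow k\downarrow R_j\to K(k,d_j)$. So it is weakly equivalent to the set $E(k,x_j)\sqcup K(k,d_j)$.
- The category $k\downarrow R''_j$ is weakly equivalent to the set $K(k,d_j)$. The map from the previous item sends $f\in E(k,x_j)$ to $c_jf$, and is the identity on $K(k,d_j)$.

The homotopy pushout of the comma categories is therefore $B(k\downarrow K_0)$ with an edge attached from $f$ to $c_jf$, for each $j$ and each $f\in E(k,x_j)$. Each $f$ lies in the component of $1_k$. So every other component is joined to that one by exactly one edge, and the result is contractible. ∎

If $R_j$ is finite and discrete, then coning off $\sigma_j$ amounts to attaching one edge and finitely many 2-cells.

For a presheaf $A$ on $D$, let $D[A]$ be $D$ with one new object $u$. We set $\operatorname{Hom}(d,u)=A(d)$, and the only arrow out of $u$ is its identity. By (2.2), $B(D[A])$ is the mapping cone of $B\operatorname{el}A\to BD$. Given maps $\beta_j:A\to D(-,d_j)$, let $D[A;\beta]$ be the result of adjoining the arrows $c_j:u\to d_j$.

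**Corollary 5.2.**

(a) If $\operatorname{el}A$ is contractible, then $D\to D[A;\beta]$ is a weak equivalence.

(b) The space $B(D[A;\beta_0,\beta_1])$ is equivalent to the mapping cone of the map $\Sigma B\operatorname{el}A\to BD$ defined by the two cocones $\beta_0,\beta_1$.

*Proof.* In (a), all cones are attached along contractible spaces.

For (b), Lemma 5.1 shows that the space is obtained from $B(D[A;\beta_0])$ by coning off $\sigma_1$. The subcategory $D\subset D[A;\beta_0]$ is reflective, with unit $c_0$ at $u$. The reflection is a weak equivalence, and it carries $\sigma_1$ to the stated map. ∎

## 6. From finite categories to finite monoids

Our constructions will create unwanted 2-spheres. We first show how to recognize and remove them.

**Lemma 6.1.** Let $X\subset Y$ be simply connected CW complexes, with $Y$ obtained from $X$ by attaching finitely many cells of dimension at most 2. Then $Y\simeq X\vee\bigvee S^2$, with finitely many spheres.

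*Proof.* The homology $H_*(Y,X)$ is free of finite rank and concentrated in degree 2. The map $\pi_2Y=H_2Y\to H_2(Y,X)$ is onto. Choose spheres lifting a basis and apply Whitehead's theorem. ∎

Call a monoid $M$ *anchored* if it has an element $e$ with $eMe=\{e\}$. Then $e$ is idempotent, and $BM$ is simply connected.

**Lemma 6.2.** Let $M$ be a finite anchored monoid and let $0\ne\alpha\in\pi_2(BM)$. There is a finite anchored monoid $M'$ with $BM'\simeq BM\cup_\alpha D^3$. If $M$ is a band, so is $M'$.

*Proof.* Let $D\subset\bar M$ be the full subcategory on the objects $e$ and $d=1$. Then $BD\simeq BM$ and $D(e,e)=\{1_e\}$. For each object $x$, choose arrows $i_x:e\to x$ and $r_x:x\to e$.

*Representing $\alpha$.* We use normalized chains, writing $[f|g]$ for the simplex $x\xrightarrow{f}y\xrightarrow{g}z$. Let $a:e\to y$ be any arrow. The boundaries of $[i_x|f|g]$ and $[a|g|r_z]$ give, modulo boundaries,
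$$[f|g]\equiv[fi_x|g]-[i_x|gf]+[i_x|f],$$
$$[a|g]\equiv[g|r_z]-[ga|r_z]+[a|r_zg].$$
Define a linear map $s$ on 1-chains by $s[f]=[f|r_y]$. Substituting the second formula into the first gives
$$[f|g]\equiv s\,\partial[f|g]+\text{simplices that begin and end at }e.$$

So every 2-cycle is homologous to a cycle made of simplices $[a|b]$ with $a:e\to d$ and $b:d\to e$. Since $\partial[a|b]=[a]+[b]$, such cycles are the 1-cycles of the complete bipartite graph on $D(e,d)\sqcup D(d,e)$. This graph is connected, so each cycle is represented by one closed walk. Thus the Hurewicz image of $\alpha$ is represented by
$$\sum_{i\in\mathbb Z/k}\big([a_i|b_i]-[a_{i+1}|b_i]\big).$$
After deleting zero terms, we may assume that $a_i\ne a_{i+1}$ for all $i$. Then $k\ge2$, since $\alpha\ne0$.

*Attaching the cell.* Let $P$ be the poset with relations $v_i<w_i>v_{i+1}$ for $i\in\mathbb Z/k$, so that $BP=S^1$. Define $\Phi:P\to D$ by sending these two relations to $a_i$ and $a_{i+1}$.

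For composites through $e$, an equation $ab=a'b'$ forces $a=a'$ and $b=b'$, because $D(e,e)$ is trivial. Hence, in each graph $x\downarrow\Phi$, every vertex over some $w_i$ has degree at most one. These graphs are therefore forests. By (2.4), the presheaf $A=\operatorname{colim}D(-,\Phi)$ has $B\operatorname{el}A\simeq S^1$.

The presheaf $A$ is generated by elements $\iota_i\in A(d)$, one for each $w_i$. Define
$$\beta_0:A\to D(-,d),\quad \iota_i\mapsto1_d,\qquad\qquad\beta_1:A\to D(-,e),\quad \iota_i\mapsto b_i.$$
Both respect the relations $\iota_ia_i=\iota_{i-1}a_i$. The resulting map $\Sigma BP\to BD$ carries the fundamental class to the displayed cycle, up to sign, because the $\beta_0$-hemisphere consists of degenerate simplices.

By Corollary 5.2(b), the category $K=D[A;\beta_0,\beta_1]$ has $BK\simeq BM\cup_\alpha D^3$. Both $d$ and $e$ are retracts of $u$. So $M'=K(u,u)$ is anchored, and $BM'\simeq BK$ by (2.3).

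The non-identity elements of $M'$ have the form $\iota_imc_0$ with $m\in M$, or $ac_1$ with $a\in A(e)$. Their squares are $\iota_im^2c_0$ and $ac_1$. So $M'$ is a band if $M$ is. ∎

Repeated use of Lemma 6.2 gives the following.

**(6.3)** *If $X\vee\bigvee S^2$, with finitely many spheres, is realized by a finite anchored monoid, then so is $X$. The same holds for finite anchored bands.*

### Proof of Theorem 4

Only one direction needs proof. Let $C$ be finite with $BC$ simply connected.

Start from $C\sqcup\{e\}$. Apply Lemma 5.1 with $D=C$ to adjoin one arrow $e\to x$ for each $x\in C$. Apply it again with $D=\{e\}$ to adjoin one arrow $x\to e$ for each $x\in C$. In both steps the $\beta_j$ are unique and the $R_j$ are finite and discrete.

The resulting finite category $K$ has $K(e,e)=\{1_e\}$. It has arrows $i_x:e\to x$ and $r_x:x\to e$ for every object $x$. Since $r_yfi_x=1_e$ for every $f:x\to y$, the space $BK$ is simply connected. By Lemma 6.1,
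$$BK\simeq BC\vee\bigvee S^2.$$

Let $A$ be the presheaf obtained by gluing all the $K(-,x)$ along $K(-,e)$, using the $i_x$. This is a colimit over a poset with a least element. Since the $i_x$ are monomorphisms, the comma categories in (2.4) are forests. So $\operatorname{el}A$ is contractible.

For each object $y$, define $\beta_y:A\to K(-,y)$ to be $1_y$ on the summand $y$, and $i_yr_x$ on each summand $x\ne y$. These maps all restrict to $i_y$ on $K(-,e)$, so $\beta_y$ is well defined.

By Corollary 5.2(a), $K[A;\beta]$ has the homotopy type of $K$. Every object is now a retract of $u$. So $\operatorname{End}(u)$ is a finite anchored monoid realizing $BC\vee\bigvee S^2$. Apply (6.3). ∎

### Proof of Theorem 1(c)

For a finite monoid $M$, the set $S_M(0)=\pi_0\bar M$ is a point. We saw in §4 that the essential elements have bounded rank. So $S_M$ is admissible.

Conversely, let $S$ be admissible. Choose finitely many elements $s_j\in S(V_j)$ that generate $S$. Consider the triples $(j,j',U)$ where $U\le V_j\times V_{j'}$ and the two pullbacks of $s_j$ and $s_{j'}$ to $U$ agree.

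Let $I$ have one object for each $j$ and one for each triple. Its non-identity arrows are two from each triple, to $j$ and to $j'$. The projections define a diagram $G:I\to\mathcal V$, and
$$S\cong\operatorname{colim}_I\operatorname{Hom}(-,G).$$
Indeed, $S$ sends surjections to injections. So any relation $\varphi^*s_j=\psi^*s_{j'}$ already holds on the image of $(\varphi,\psi)$.

Regard the groups as one-object categories and put $C_0=\int G$. This is a finite category in which all endomorphisms are invertible. A functor $V\to C_0$ is a homomorphism $V\to G(i)$ for some $i$. Since the groups are abelian, a natural transformation $\rho\Rightarrow\rho'$ over an arrow $a$ of $I$ exists exactly when $G(a)\rho=\rho'$. Therefore $S_{C_0}\cong S$. In particular $C_0$ is connected.

Choose a finite connected poset $Y$, for instance a wedge of polygons, with a functor $Y\to C_0$ that is onto on $\pi_1$. Let $C$ be the Grothendieck construction of $*\leftarrow Y\to C_0$. Then $BC$ is the mapping cone, so it is simply connected.

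The new objects have only identity endomorphisms, so they carry only trivial functors from $V$. A natural transformation from such a functor to a functor $V\to C_0$ factors through a trivial functor into $C_0$. All trivial functors into $C_0$ already lie in one component. Hence $S_C\cong S$.

Theorem 4 gives a finite monoid $M$ with $BM\simeq BC$. Theorem 1(a) gives the F-isomorphism $H^*(BM)\to L(S)$. ∎

## 7. Bands

The classifying space of a band is simply connected, since every idempotent becomes trivial in the fundamental group.

**Lemma 7.1.** Let $M$ be a finite band and let $f:S^n\to BM$ be a map, with $n\ge1$. Then the mapping cone of $f$ is realized by a finite band.

*Proof.* By simplicial approximation, $f$ is represented by a functor $F:Q\to M$. Here $Q$ is the poset of non-empty simplices of a triangulation of $S^n$, with vertex set $\Omega$. Write $F(\lambda,\lambda')\in M$ for the image of $\lambda\subset\lambda'$.

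*The face monoid of a cube.* Let $T=\{0,1,*\}^\Omega$, with the usual face product: $(\sigma\tau)_v=\sigma_v$ if $\sigma_v\ne*$, and $(\sigma\tau)_v=\tau_v$ otherwise. This is a band, and $\sigma T$ is the set of faces of $\sigma$.

The element $(0,\dots,0)$ is a left zero. It gives a natural transformation from the identity functor of $T$ to the trivial functor, so $BT$ is contractible. Thus $N=M\times T$ is a finite band, and the projection $N\to M$ is a weak equivalence.

For $\mu\subset\nu$ in $Q$, let $[\mu,\nu]\in T$ equal $1$ on $\mu$, $*$ on $\nu\smallsetminus\mu$, and $0$ elsewhere. Its faces are the $[\mu_0,\nu_0]$ with $\mu\subset\mu_0\subset\nu_0\subset\nu$.

*Representing $f$ by a finite $N$-set.* Let $P$ be the poset of triples $\lambda\subset\mu\subset\nu$ in $Q$, ordered by
$$(\lambda,\mu,\nu)\le(\lambda',\mu',\nu')\iff\lambda\subset\lambda',\quad \mu'\subset\mu,\quad \nu\subset\nu'.$$
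The first projection $P\to Q$ is a weak equivalence. Indeed, the subposet where $\lambda\supset\lambda_0$ is contracted by
$$(\lambda,\mu,\nu)\ge(\lambda_0,\mu,\nu)\le(\lambda_0,\lambda_0,\nu)\ge(\lambda_0,\lambda_0,\lambda_0).$$

Define $\Phi:P\to\bar N$ by sending $(\lambda,\mu,\nu)$ to the idempotent $(1,[\mu,\nu])$. Send the relation $(\lambda,\mu,\nu)\le(\lambda',\mu',\nu')$ to the arrow $(F(\lambda,\lambda'),[\mu,\nu])$. Then $B\Phi$ represents $f$.

We check the hypothesis of (2.4). Every object of $\bar N$ is a retract of the object $1$, so it suffices to consider $1\downarrow\Phi$. Its objects are the tuples $(\lambda,\mu,\nu;m,\tau)$ with $m\in M$ and $\tau$ a face of $[\mu,\nu]$. Morphisms preserve $\tau$. For fixed $\tau=[\mu_0,\nu_0]$, there are natural arrows
$$(\lambda,\mu,\nu;m)\longleftarrow(\lambda,\mu_0,\nu_0;m)\longrightarrow(\mu_0,\mu_0,\nu_0;F(\lambda,\mu_0)m).$$
The last term is constant on each component. So all components are contractible.

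By (2.4) and (2.3), we obtain a finite non-empty presheaf $A$ on $N$ such that $B\operatorname{el}A\to BN$ represents $f$. Hence $B(N[A])$ is the mapping cone $Z$ of $f$.

*Returning to a band.* Call the old and new objects of $N[A]$ $d$ and $e$. Apply Lemma 5.1 to the opposite category, with $D=\{e\}$. This adjoins an arrow $c:e\to d$ with $ac=1_e$ for all $a\in A$. On classifying spaces it attaches one edge and finitely many 2-cells.

Now $e$ is a retract of $d$ and has only the identity endomorphism. The monoid $N'=\operatorname{End}(d)$ consists of $N$ and the elements $yca$ with $y\in N$ and $a\in A$. These satisfy
$$(yca)^2=yc\,(ayc)\,a=yca.$$
So $N'$ is a finite anchored band. By (2.3) and Lemma 6.1, $BN'\simeq Z\vee\bigvee S^2$. Apply (6.3). ∎

**Proof of Theorem 5.** A finite simply connected complex is homotopy equivalent to a finite complex with one vertex and no 1-cells [H, Proposition 4C.1]. Start from the trivial band and apply Lemma 7.1 once for each remaining cell.

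Conversely, let $M$ be a finite band. It is regular with trivial maximal subgroups. By Nico's theorem [N], for every field $k$ the algebra $kM$ has global dimension at most twice the number of $\mathcal J$-classes. So
$$H_n(BM;k)=\operatorname{Tor}^{kM}_n(k,k)=0\quad\text{for } n>2|M|.$$
The space $BM$ has finitely many cells in each dimension, so its total integral homology is finitely generated. Being simply connected, it is equivalent to a finite complex, again by [H, Proposition 4C.1]. ∎
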